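\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\ --- }

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\def\eps{\varepsilon}
\def\HH{{\rm H}}\def\Rep{{\rm Rep}}\def\GL{{\rm GL}}
\def\SI{{\rm SI}}\def\Ad{{\rm Ad}}
\def\fg{{\mathfrak g}}\def\fb{{\mathfrak b}}\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}\def\fl{{\mathfrak l}}

\begin{document}
\title{Short proofs of the multiplicative formulas\\ for flag varieties and for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a flag variety fibers over a smaller one, some of its Schubert structure coefficients split into a factor from the base and a factor from the fiber. E.~Richmond found this in type A \cite{Ri1}. For quivers, H.~Derksen and J.~Weyman found a similar splitting of numbers of subrepresentations \cite{DW}. In \cite{Re1}, N.~Ressayre extended both results by means of a product formula for the degrees of certain morphisms. This note gives shorter proofs of his theorems.

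We begin with flag varieties. Let $Q\subset P$ be parabolic subgroups of a complex semisimple group $G$, and let $\odot_0$ be the Belkale--Kumar product \cite{BK}.

\begin{theo}\label{thi:bk}
In the Schubert bases, each structure coefficient of $\odot_0$ on $G/Q$ is a coefficient of $\odot_0$ on $G/P$ times a coefficient of $\odot_0$ on $P/Q$.
\end{theo}

The precise form, that of \cite[\S3.3]{Re1}, is Theorem~\ref{th:bk}. Ressayre's proof uses Kleiman's transversality theorem, Bia\l ynicki-Birula cells, the degree formula and a theorem of Azad, Barry and Seitz. Richmond's independent proof \cite{Ri2} uses Kleiman's theorem on all three flag varieties, an incidence variety that makes the three genericity conditions compatible, and the numerical criterion of \cite{BK}. Knutson and Purbhoo sketch a similar argument in type A \cite{KP}. The proof below needs none of these tools. It applies Fubini's theorem on a Bruhat cell and inverts a unitriangular matrix.

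Now fix a quiver, with Ringel form $\langle\cdot,\cdot\rangle$. Let $\alpha\circ\beta$ count the subrepresentations of dimension $\alpha$ in a general representation of dimension $\alpha+\beta$, an infinite count being replaced by $0$.

\begin{theo}\label{thi:quiver}
If $\langle\alpha,\beta\rangle=\langle\alpha,\gamma\rangle=\langle\beta,\gamma\rangle=0$, then
$$((\alpha+\beta)\circ\gamma)\,(\alpha\circ\beta)=(\alpha\circ(\beta+\gamma))\,(\beta\circ\gamma).$$
\end{theo}

\begin{theo}\label{thi:dw}
If the quiver has no oriented cycle, $\langle\alpha,\beta\rangle=\langle\alpha,\gamma\rangle=0$ and $\beta\circ\gamma=1$, then $\alpha\circ(\beta+\gamma)=(\alpha\circ\beta)(\alpha\circ\gamma)$.
\end{theo}

The degree formula, which is the main result of \cite{Re1}, is treated in Section~\ref{sec:deg}. We read a degree as a number of elements of a unipotent group. The formula then follows by writing one such group as the product of two others. This replaces the two isomorphisms of fiber bundles constructed in \cite[\S2.3]{Re1}, and non-dominant maps need no separate discussion. One correction is necessary: \emph{as printed in \cite[\S2.2]{Re1}, the formula has counterexamples}, because a term is missing. Theorem~\ref{th:deg} keeps the printed hypotheses and supplies this term, so it gives the printed statement in every case where that statement is true. Theorems~\ref{thi:bk}--\ref{thi:dw} are unaffected.

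Several ingredients are borrowed. The use of the limit map in Section~\ref{sec:deg} is Ressayre's, and the count there is close to the double count by which Derksen, Schofield and Weyman had already obtained Theorem~\ref{thi:quiver} for acyclic quivers \cite[\S7]{DSW}. Tangent maps are split by weights in \cite{Re1} and \cite{KP}. The products in Lemma~\ref{lem:tri} form a known Leray--Hirsch basis, see Drellich and Tymoczko \cite{DT}, and the underlying filtration is used in quantum cohomology by Leung and Li \cite{LL}. Theorem~\ref{thi:dw} is proved by the reduction argument of \cite{Ro,Re2}, applied to quivers.

The ground field is algebraically closed of characteristic zero. It is $\mathbb C$ in Section~\ref{sec:bk}, which can be read on its own. Varieties are irreducible and reductive groups are connected.

\section{The degree formula}\label{sec:deg}

\subsection{Definitions}

Fix a reductive group $G$, a smooth $G$-variety $X$, a one parameter subgroup $\lambda$ of $G$ and a component $C$ of the fixed locus $X^\lambda$. Write $L$ for the centralizer of $\lambda$, and $P=P(\lambda)$ for the parabolic subgroup whose Lie algebra is the part of $\fg={\rm Lie}\,G$ of weight $\geq0$. The \emph{cell} $C^+$ consists of the points $x$ such that $\Lambda(x)=\lim_{t\to0}\lambda(t)x$ exists and lies in $C$.

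Like \cite{Re1}, we use the theorem of Bia\l ynicki-Birula \cite{BB,He}: $C$ and $C^+$ are smooth locally closed subvarieties; $\Lambda:C^+\to C$ is a locally trivial fibration in affine spaces; and for $x\in C$, the spaces $T_xC$ and $T_xC^+$ are the parts of $T_xX$ of weight $0$ and of weight $\geq 0$. Note that $C^+$ is $P$-stable and that $\Lambda$ commutes with $L$.

\begin{defin}
Let $\eta:G\times_PC^+\to X$ be the map $[g:y]\mapsto gy$. To the quadruple $(G,X,C,\lambda)$ we attach
$$\delta=\dim X-\dim G/P-\dim C^+,$$
and the integer $d$ equal to $\deg\eta$ if $\delta=0$ and $\eta$ is dominant, and to $0$ otherwise.
\end{defin}

Let $U$ be the unipotent radical of $P(\lambda^{-1})$. It embeds as an open subset of $G/P$, so $U\times C^+$ is open in $G\times_PC^+$. Hence, if $\delta=0$, then whether or not $\eta$ is dominant,
\begin{equation}\label{eq:count}
d=\#\{u\in U:\ ux\in C^+\}\qquad\text{for general }x\in X.
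\end{equation}

\subsection{A product formula for $d$}

Take $\lambda$ and a second one parameter subgroup $\lambda_\eps$ in a maximal torus $T$, and a $T$-fixed point $x_0\in C$. Let $C_\eps$ be the component of $X^{\lambda_\eps}$ through $x_0$. The index $\eps$ marks the objects attached to $(G,X,C_\eps,\lambda_\eps)$. The hypotheses of \cite{Re1} are
\begin{equation}\label{eq:hyp}
P_\eps\subset P,\qquad C_\eps^+\subset C^+,\qquad C_\eps\subset C.
\end{equation}
There is then a third quadruple $(L,C,C_\eps,\lambda_\eps)$. Its cell is $D=C\cap C_\eps^+$, its unipotent group is $V=L\cap U_\eps$, and we call its invariants $\delta_L$ and $d_L$.

We write $(a,b)$ for the weights of $(\lambda,\lambda_\eps)$ on a common eigenvector. Let $m$ be the dimension of the part of $T_{x_0}X$ where $a>0>b$.

\begin{theo}\label{th:deg}
Assume \eqref{eq:hyp}. Then:
\begin{enumerate}
\item $\delta_\eps=\delta+\delta_L+m$;
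\item if $\delta=\delta_L=0$, then $d_\eps=d\cdot d_L$ when $m=0$, and $d_\eps=0$ when $m>0$.
\end{enumerate}
\end{theo}

\begin{remark}
The statement in \cite[\S2.2]{Re1} is this one with $m$ replaced by $0$, so it holds exactly when $m=0$. That is the case for a small perturbation of $\lambda$, namely $\lambda_\eps=N\lambda+\mu$ with $N\gg0$. But \eqref{eq:hyp} does not force $m=0$. Let $G=\mathbb G_m$ act on $X=\mathbb A^1$ by scaling, with $\lambda(t)=t$ and $\lambda_\eps(t)=t^{-1}$. Then $P=P_\eps=G$, $C=C_\eps=C_\eps^+=\{0\}$ and $C^+=X$. So $\delta=\delta_L=0$ and $d=d_L=1$, whereas $\delta_\eps=1$ and $d_\eps=0$. A semisimple example with $m=1$ is ${\rm SL}_3$ acting on $\mathbb A^3$, with $\lambda=(2,1,-3)$ and $\lambda_\eps=(3,-1,-2)$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:deg}}

\para\label{par:roots}
For a root, $P_\eps\subset P$ says that $a<0$ implies $b<0$. Passing to the opposite root, $a>0$ implies $b>0$. So the roots of $U_\eps$ (where $b<0$) are those of $V$ (where $a=0>b$) together with those of $U$ (where $a<0$). Each of these groups is, as a variety, the product of its root subgroups in any order. Thus multiplication $V\times U\to U_\eps$ is bijective.

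\para
The variety $Z=\Lambda^{-1}(D)$ is irreducible, being fibered in affine spaces over $D$. It contains $C_\eps^+$. Indeed, if $\lambda_\eps(t)y\to y_0\in C_\eps$, then by \eqref{eq:hyp} we may apply $\Lambda$, and we get $\lambda_\eps(t)\Lambda(y)\to y_0$.

Now $\dim Z=\dim C^+-\dim C+\dim D$ counts the weights of $T_{x_0}X$ with $a>0$ or $a=0\leq b$. And $\dim C_\eps^+$ counts those with $b\geq0$, all of which have $a\geq0$ by \eqref{eq:hyp}. So $\dim Z=\dim C_\eps^++m$, and
$$\delta+\delta_L=\dim X-\dim U_\eps-\dim Z=\delta_\eps-m.$$
This proves the first assertion, and also the second when $m>0$.

\para
Suppose that $\delta=\delta_L=m=0$. Then $C_\eps^+$ is open in $Z$. Let $C_0$ be a dense open subset of $C$ on which \eqref{eq:count} holds for $d_L$. A general $x\in X$ lies outside $U_\eps\cdot(Z\setminus C_\eps^+)$ and $U\cdot\Lambda^{-1}(C\setminus C_0)$, since both have dimension less than $\dim X$. For such an $x$, \eqref{eq:count} gives
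\begin{align*}
d_\eps&=\#\{(v,u)\in V\times U:\ vux\in Z\}\\
&=\sum_{u\in U,\ ux\in C^+}\#\{v\in V:\ v\Lambda(ux)\in D\}\ =\ d\cdot d_L.
\end{align*}
The middle equality holds because $V$ preserves $C^+$ and commutes with $\Lambda$.\qed

\subsection{The well generically finite case}

Following \cite{Re1}, call $(G,X,C,\lambda)$ \emph{well generically finite} if the tangent map of $\eta$ is invertible at $[e:x]$ for some $x\in C$. This forces $\delta=0$ and $d\neq0$. In this setting the correction term disappears.

\begin{theo}
Assume \eqref{eq:hyp}. If $(G,X,C_\eps,\lambda_\eps)$ is well generically finite, then so are the other two quadruples, and $m=0$.
\end{theo}

\begin{proof}
In the chart $U\times C^+$, invertibility at $[e:x]$ means that the infinitesimal action $\fg\to T_xX$ is bijective in negative weights. Choose $x\in C_\eps$ where this holds for $\lambda_\eps$. The map $\fg\to T_xX$ preserves $(a,b)$, and $T_xX$ has the same weights as $T_{x_0}X$ because $C_\eps$ is connected. On both sides $a<0$ implies $b<0$. So the map is bijective on each of the parts $a<0$, $a=0>b$ and $a>0>b$. The first two give the claim for the two quadruples. The third part of $\fg$ is zero by \ref{par:roots}, so $m=0$.
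\end{proof}

\section{The Belkale--Kumar product}\label{sec:bk}

\subsection{Schubert classes and Levi-movability}

\para
Fix a maximal torus and a Borel subgroup $T\subset B\subset Q\subset P$. Let $L_Q\subset L$ be the Levi subgroups of $Q$ and $P$ containing $T$. The projection $\pi:G/Q\to G/P$ has fiber $F=P/Q=L/(L\cap Q)$.

Let $W_Q\subset W_P\subset W$ be the Weyl groups, with longest elements $w_Q,w_P,w_0$, and let $W^Q,W^P$ be the sets of minimal coset representatives. The letters $w,u,v$ will denote elements of $W^Q$, $W^P$ and $W_P\cap W^Q$ respectively. Recall that $(u,v)\mapsto w=uv$ is a bijection, that $\ell(uv)=\ell(u)+\ell(v)$, and that $u^{-1}Bu\cap L=B\cap L$.

Let $X_w$ and $Y_u$ be the closures of $X_w^\circ=BwQ/Q$ and $Y_u^\circ=BuP/P$. The $X_v$ are the Schubert varieties of $F$. The three varieties attached to $w=uv$ in \cite[\S3.3]{Re1} are $X_w$, $Y_u$ and $X_v$. They depend only on $wW_Q$, so taking $w\in W^Q$ loses nothing.

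Let $(\sigma_w)$ and $(\tau_u)$ be the bases of $\HH^*(G/Q)$ and $\HH^*(G/P)$ dual to the homology classes of the $X_w$ and of the $Y_u$. The restrictions $\sigma_v|_F$ form the corresponding basis of $\HH^*(F)$. Put $\check u=w_0uw_P$ and $\check v=w_Pvw_Q$, so that $\check u\check v=w_0uvw_Q$. By the usual duality of Schubert bases, the Poincar\'e duals of our three varieties, in $G/Q$, $G/P$ and $F$ respectively, are
\begin{equation}\label{eq:dual}
[X_{uv}]=\sigma_{\check u\check v},\qquad [Y_u]=\tau_{\check u},\qquad [X_v]_F=\sigma_{\check v}|_F.
\end{equation}

\para
We recall a definition from \cite{BK}. Gothic letters denote Lie algebras.

\begin{defin}
The tuple $(X_{w_1},\dots,X_{w_s})$ is \emph{Levi-movable} if its codimensions add up to $\dim G/Q$ and, for general $l_i\in L_Q$, the translates $l_iw_i^{-1}X_{w_i}^\circ$ are transverse at $Q/Q$. Equivalently, for some $l_i\in L_Q$ the natural map
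\begin{equation}\label{eq:levi}
\fg/\fq\longrightarrow\bigoplus_i\fg/(\fq+\fb_i),\qquad \fb_i=\Ad(l_iw_i^{-1})\fb,
\end{equation}
is bijective.
\end{defin}

The structure coefficients of $\odot_0$ are the intersection numbers of the Levi-movable triples, and $0$ for all other triples.

\subsection{Fubini's theorem on a Bruhat cell}

\begin{lemma}\label{lem:fub}
Let $\xi\in\HH^{2k}(G/P)$ with $k\geq\ell(u)$, and let $\zeta\in\HH^*(G/Q)$. Then
$$\int_{X_{uv}}\pi^*\xi\cdot\zeta=\int_{Y_u}\xi\ \int_{X_v}\zeta.$$
\end{lemma}

\begin{proof}
The Bruhat decomposition provides a subgroup $N\subset B$ such that $BuB=NuB$ and $n\mapsto nuP$ identifies $N$ with $Y_u^\circ$. As lengths add, $BuvB=BuBvB=NuBvB$. So $(n,y)\mapsto nuy$ identifies $N\times X_v^\circ$ with $X_{uv}^\circ$, and $\pi$ with the first projection.

Represent $\xi$ and $\zeta$ by closed forms and integrate over the open cells. On $N$ the form $\xi$ is zero or of top degree, so the left side equals $\int_{n\in N}\big(\int_{nuX_v}\zeta\big)\,\xi$. Since $G$ is connected, $nuX_v$ is homologous to $X_v$, and the inner integral is the constant $\int_{X_v}\zeta$.
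\end{proof}

\begin{lemma}\label{lem:tri}
The difference $\sigma_{uv}-\pi^*\tau_u\cdot\sigma_v$ is a linear combination of classes $\pi^*\tau_{u'}\cdot\sigma_{v'}$ with $\ell(u')>\ell(u)$.
\end{lemma}

\begin{proof}
The coefficient of $\sigma_{u'v'}$ in $\pi^*\tau_u\cdot\sigma_v$ is the integral of this class over $X_{u'v'}$. For $\ell(u')\leq\ell(u)$, Lemma~\ref{lem:fub} shows that it is $1$ if $(u',v')=(u,v)$ and $0$ otherwise. So the difference is a combination of the $\sigma_{u'v'}$ with $\ell(u')>\ell(u)$. Conclude by descending induction on $\ell(u)$.
\end{proof}

\subsection{The multiplicative formula for $\odot_0$}

\begin{theo}\label{th:bk}
Let $(X_{w_1},\dots,X_{w_s})$ be Levi-movable in $G/Q$, and write $w_i=u_iv_i$. Then:
\begin{enumerate}
\item the codimensions of the $Y_{u_i}$ in $G/P$ add up to $\dim G/P$, and those of the $X_{v_i}$ in $F$ add up to $\dim F$;
\item $(Y_{u_1},\dots,Y_{u_s})$ and $(X_{v_1},\dots,X_{v_s})$ are Levi-movable in $G/P$ and in $F$;
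\item $\displaystyle\int_{G/Q}\prod_i[X_{w_i}]=\int_{G/P}\prod_i[Y_{u_i}]\ \cdot\int_F\prod_i[X_{v_i}]_F$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $l_i\in L_Q$ making \eqref{eq:levi} bijective, and a one parameter subgroup $\lambda$ of $T$ for which $\fp$ and $\fl$ are the parts of $\fg$ of weight $\geq0$ and of weight $0$. As $\lambda$ commutes with $l_i$, it stabilizes $\fb_i$. So \eqref{eq:levi} is graded by the weights of $\lambda$. Its negative part and its part of weight zero are therefore bijective. They are
$$\fg/\fp\to\bigoplus_i\fg/(\fp+\fb_i)\qquad\text{and}\qquad
\fl/(\fl\cap\fq)\to\bigoplus_i\fl/(\fl\cap\fq+\fl\cap\fb_i).$$
Since $l_iv_i^{-1}\in L$ and $\fl\cap\fb_i=\Ad(l_iv_i^{-1})(\fl\cap\fb)$, these are maps of the form \eqref{eq:levi} for $(Y_{u_i})$ and for $(X_{v_i})$. This proves the first two assertions.

Now expand each factor of $\prod_i\sigma_{\check u_i\check v_i}$ by Lemma~\ref{lem:tri}. By the first assertion, $\sum_i\ell(\check u_i)=\dim G/P$. So every term except the product of the leading terms contains a class pulled back from $G/P$ of degree greater than $2\dim G/P$, and vanishes. By \eqref{eq:dual}, what remains is
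$$\prod_i[X_{w_i}]=\pi^*\Big(\prod_i[Y_{u_i}]\Big)\cdot\prod_i\sigma_{\check v_i}.$$
Integrate this by Lemma~\ref{lem:fub}, taking $u$ and $v$ of maximal length, so that $X_{uv}=G/Q$, $Y_u=G/P$ and $X_v=F$. The result is the third assertion.
\end{proof}

With $s=3$ this gives Theorem~\ref{thi:bk} for the nonzero coefficients. If a zero coefficient occurs, then $G/P$ or $F$ is not a point, and so has a zero coefficient for degree reasons.

\section{Application to quivers}

\subsection{Definitions}

Let the quiver have vertex set $\Gamma_0$ and arrow set $\Gamma_1$, an arrow $f$ going from $f^-$ to $f^+$. Its Ringel form is
$$\langle\alpha,\beta\rangle=\sum_{p\in\Gamma_0}\alpha(p)\beta(p)-\sum_{f\in\Gamma_1}\alpha(f^-)\beta(f^+).$$
For a family $E=(E(p))_p$ of vector spaces with dimension vector $\beta$, the group $\GL(\beta)=\prod_p\GL(E(p))$ acts on $\Rep(\beta)=\bigoplus_f{\rm Hom}(E(f^-),E(f^+))$.

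\subsection{The quadruple of a decomposition}\label{sec:dec}

Let $E=E_1\oplus\dots\oplus E_s$, where $E_i$ has dimension vector $\beta_i$. Take $G=\GL(\beta)$, $X=\Rep(\beta)$ and the one parameter subgroup acting on $E_i$ by $t^{-i}$. In $\fg$ and in $X$, the block of maps $E_i\to E_j$ has weight $i-j$. So the fixed locus is $\prod_i\Rep(\beta_i)$, while the parabolic subgroup and the cell consist of the elements preserving the flag $E_1\subset E_1\oplus E_2\subset\cdots$. Counting negative weights gives
$$\delta=-\sum_{i<j}\langle\beta_i,\beta_j\rangle.$$
We denote the degree by $d(\beta_1,\dots,\beta_s)$. The fiber of $\eta$ over a representation is its set of flags of subrepresentations with successive quotients of dimensions $\beta_1,\dots,\beta_s$. In particular $d(\beta_1)=1$ and $d(\beta_1,\beta_2)=\beta_1\circ\beta_2$.

\subsection{Formulas for $d(\beta_1,\dots,\beta_s)$}

\begin{theo}\label{th:quiver}
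If $\langle\beta_i,\beta_j\rangle=0$ for all $i<j$, then $\delta=0$ and
$$d(\beta_1,\dots,\beta_s)=\prod_{i<s}\beta_i\circ(\beta_{i+1}+\dots+\beta_s)=\prod_{i>1}(\beta_1+\dots+\beta_{i-1})\circ\beta_i.$$
\end{theo}

\begin{proof}
Let $\lambda_\eps$ be the one parameter subgroup of Section~\ref{sec:dec}, and let $x_0=0$. Fix $1\leq r<s$, and let $\lambda$ act by $t^{-1}$ on $E_1,\dots,E_r$ and by $t^{-2}$ on the other $E_i$. On every block, $a$ is zero or has the sign of $b$. Hence \eqref{eq:hyp} holds and $m=0$. The quadruple $(L,C,C_\eps,\lambda_\eps)$ is the product of those of $(\beta_1,\dots,\beta_r)$ and $(\beta_{r+1},\dots,\beta_s)$. All the $\delta$'s vanish, so Theorem~\ref{th:deg} gives
$$d(\beta_1,\dots,\beta_s)=(\beta'\circ\beta'')\;d(\beta_1,\dots,\beta_r)\;d(\beta_{r+1},\dots,\beta_s),$$
where $\beta'=\beta_1+\dots+\beta_r$ and $\beta''=\beta-\beta'$. Induct on $s$, with $r=1$ for the first formula and $r=s-1$ for the second.
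\end{proof}

The case $s=3$ is Theorem~\ref{thi:quiver}.

\para
It remains to prove Theorem~\ref{thi:dw}. Write $\langle\alpha,\beta\rangle=\sum_pn_p\beta(p)$, as a linear form in $\beta$, and put $\chi(g)=\prod_p\det g(p)^{n_p}$. Let $\SI(\beta)$ be the space of polynomial functions $h$ on $\Rep(\beta)$ with $g\cdot h=\chi(g)h$ for all $g\in\GL(\beta)$. As in \cite{Re1}, we use \cite[Theorem~1]{DSW}: if the quiver has no oriented cycle and $\langle\alpha,\beta\rangle=0$, then $\alpha\circ\beta=\dim\SI(\beta)$.

\begin{proof}[Proof of Theorem~\ref{thi:dw}]
Take the quadruple of the decomposition $(\beta,\gamma)$. The map $\eta$ is proper because $C^+$ is closed, and birational because $\beta\circ\gamma=1$. As $X$ is normal, $X$ and $G\times_PC^+$ have the same regular functions. Restriction thus identifies $\SI(\beta+\gamma)$ with the space of $P$-semi-invariants of weight $\chi$ on $C^+$.

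Since $\langle\alpha,\beta\rangle=\langle\alpha,\gamma\rangle=0$, the character $\chi$ is trivial on $\lambda$. So such a semi-invariant is $\lambda$-invariant and factors through $\Lambda$. Conversely, an $L$-semi-invariant on $C$ pulls back under $\Lambda$ to a $P$-semi-invariant, since the unipotent radical of $P$ does not change the diagonal blocks. As $C=\Rep(\beta)\times\Rep(\gamma)$ and $L=\GL(\beta)\times\GL(\gamma)$, we obtain $\SI(\beta+\gamma)\simeq\SI(\beta)\otimes\SI(\gamma)$. Take dimensions.
\end{proof}

\end{document}
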